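# Optimal estimation of time-delayed mutual information in a heterogeneous population of short time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the smallest possible error in estimating the population-averaged time-delayed mutual information (TDMI) from $N$ independent, binned, stationary time series of length $n$, each with its own unknown law. Suppose the uniform mixing coefficients decay at least as fast as $e^{-h(t)}$, where $h$ is any nondecreasing function with $\sum t^2e^{-h(t)}<\infty$. Then the minimax error is of order
$$\frac1{\sqrt{Nn}}+\frac1{n\log N}+\frac1{n^2}\sum_{t=1}^n\frac1{h(t)}.$$
The last term is a floor that no number of individuals can lower. It is $(\log n)/n^2$ for exponentially mixing sources, whereas for uniformly ergodic hidden Markov sources the floor is $1/n^2$. We also settle the conjecture of Albers and Hripcsak that the average and aggregate TDMI agree only for homogeneous populations. It fails for every finite set of delays, and it holds for mixing sources when all delays are used.

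> *Each individual's histogram estimate of the TDMI carries a bias of order one over the record length, and averaging over individuals leaves this bias in place. This paper asks how much of the bias belongs to the estimator and how much to the data. The best possible reduction is by a factor equal to the smaller of two numbers: the logarithm of the population size, and the harmonic mean of the mixing exponents along one record.*

## I. Introduction

Many data sets, health records among them, hold a short time series for each of very many individuals. Albers and Hripcsak [1] proposed analyzing such data through the TDMI averaged over individuals, $\bar I$, and the TDMI of the pooled data, $\hat I$. Their framework rests on two claims:

1. Averaged individual estimates of $\bar I$ keep a bias of order $1/n$, however large the population is (see also Ref. [2]).
2. When $\bar I$ is available, $\delta I=|\bar I-\hat I|$ vanishes exactly when the population is homogeneous (their Conjecture 1).

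We replace the first claim with the optimal error over all estimators, and we determine when the second is true.

For independent samples, the link between entropy estimation and polynomial approximation is well understood [3–5] and builds on Ref. [6]. Reference [7] carries it to the entropy rate of one Markov chain. Populations whose members each supply a few *independent* binary observations are treated in Refs. [8–10]. Closest to our question, Hernández [11] expresses the worst-case ambiguity of mutual information in that setting as a polynomial approximation error, and leaves finite-sample minimax rates open. For serially dependent panels, jackknife corrections reduce the bias of smooth functionals [12,13]. The TDMI is not smooth when a bin is rarely visited, and such bins turn out to set the error.

We know of no earlier minimax rate for this problem under unknown, individual-specific serial dependence. We take the use of best polynomials and moment-matched priors from Refs. [4–6]. The new steps are Lemmas 2 and 3, which show from above and below what polynomial degree a dependent record can support. The first is related to Smolyak's telescoping [14] and to Cantor-type blocking [15]. The second uses a positivity induction familiar from lattice gases [16].

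### A. A guide to the paper

Sections II and III give an example and the definitions. Section IV states the main theorem, and Secs. V and VI prove its upper and lower bounds. Section VII treats $\delta I$, and Sec. VIII evaluates the rates. The appendices prove the lemmas.

## II. A motivating example

Fix a delay $\tau\ge1$. Given a binary process $\xi$, define its *echo* by $X_t=\xi_{t-J_t}$, where the $J_t$ are independent of each other and of $\xi$, and uniform on $\{0,\tau\}$. An event may thus be recorded on time, late, twice, or not at all.

Let $\xi$ be i.i.d. Bernoulli($p$). With probability $1/4$, $X_0$ and $X_\tau$ read the same variable, and otherwise they are independent. Hence $P(X_0=X_\tau=1)=p(1+3p)/4$. Writing $\eta(x)=-x\log x$, the mutual information of this pair is
$$f(p)=\tfrac14\eta(p)+\tfrac34\,p\,\eta(p)+f_0(p),\tag{1}$$
where $f_0$ is analytic for $|p|<1/3$.

Every observable probability is a polynomial in $p$, but $f$ is singular at $p=0$. When $p$ varies across a population, the average of $f$ can therefore be only partly recovered.

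## III. Information theory and mixing background

### A. Average and aggregate TDMI

There are $N$ independent stationary processes taking values in the same $k\ge2$ bins. We observe $n$ consecutive values of each. Individual $i$ has marginal law $q_i$, and $p_i$ is the law of its pair $(X_0,X_\tau)$. Its TDMI is
$$I(p_i)=2\sum_x\eta(q_i(x))-\sum_{x,y}\eta(p_i(x,y)).\tag{2}$$
With $\hat p=N^{-1}\sum p_i$ and $\hat q=N^{-1}\sum q_i$, set
$$\bar I=\frac1N\sum_iI(p_i),\qquad \hat I=I(\hat p),\qquad \delta I=|\bar I-\hat I|.$$

### B. Two classes of sources

The uniform mixing coefficient $\varphi_X(t)$ is the supremum of $|P(B\mid A)-P(B)|$ over events $A$ of positive probability determined up to time $0$ and events $B$ determined from time $t$ on. Fix an integer $T>\tau$.

**Mixing sources.** Let $h:\mathbb N\to[1,\infty)$ be nondecreasing, with $\sum t^2e^{-h(t)}<\infty$. The class $\mathcal P_h$ consists of the stationary processes with $\varphi_X(T+t)\le e^{-h(t)}$ for all $t\ge1$. Put
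$$H_n=\sum_{t=1}^n\frac1{h(t)},\qquad M=\frac n{H_n}.$$

**Hidden Markov sources.** The class $\mathcal H$ consists of the functions of a stationary Markov chain, on any state space, whose $T$-step laws from any two states differ by at most $1/2$ in total variation. For this class put $M=n$.

The symbols $\lesssim$ and $\asymp$, and the constants $c$, $C$ and $n_0$, may depend on $k,\tau,T,h$ only. Monotonicity and summability give $e^{-h(t)}\lesssim t^{-3}$, so
$$h(t)\gtrsim\log(2t),\qquad H_t\lesssim\frac t{\log(2t)},\qquad \log n\lesssim M\lesssim n.\tag{3}$$

### C. Three standard facts

First, if $F$ is determined up to time $0$ and $G$ from time $t$ on, then [18]
$$|\mathrm{Cov}(F,G)|\le2\min\{\varphi(t)\|F\|_1\|G\|_\infty,\ \varphi(t)^{1/2}\|F\|_2\|G\|_2\}.\tag{4}$$

Second, let $\alpha_m$ be the least uniform error in approximating $\eta$ on $[0,1]$ by a polynomial of degree $m$. Then $\alpha_m\asymp m^{-2}$. Moreover, there are two probability measures on $[0,1]$ with the same first $m$ moments whose integrals of $\eta$ differ by $2\alpha_m$ [5,19].

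Third, suppose two priors give data laws within $1/2$ in total variation. Suppose also that, with probability at least $0.9$, they put the target within $\gamma/4$ of two respective values that are $\gamma$ apart. Then every estimator has worst-case mean absolute error at least an absolute constant times $\gamma$ [20].

## IV. The smallest achievable error for the average TDMI

For a class $\mathcal C$, let
$$R(N,n)=\inf_{\tilde I}\ \sup\ E|\tilde I-\bar I|.$$
The infimum is over all estimators, and the supremum is over all populations of $N$ sources in $\mathcal C$.

**Theorem 1.** *For $\mathcal C=\mathcal P_h$ or $\mathcal C=\mathcal H$, all $N\ge2$ and all $n\ge n_0$,*
$$R(N,n)\asymp\frac1{\sqrt{Nn}}+\frac1{n\log N}+\frac1{nM}.\tag{5}$$
*Moreover, there are two distributions on $\mathcal C$ that give exactly the same law to a record of length $n$, and whose mean TDMIs differ by at least $c/(nM)$.*

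When $N<n$, the first term dominates the other two up to constants.

## V. Building an optimal estimator: a prescription in three steps

By Eq. (2), it suffices to estimate the population average of $\eta(p)$, where $p=EY_t$ and $Y_t$ is the indicator of a fixed event concerning $(X_t,X_{t+\tau})$.

The mixing coefficients of $Y$ have a common nonincreasing bound $\bar\varphi\le1$. With $T'=T+\tau$, take $\bar\varphi(t)=1$ for $t\le T'$. For $t>T'$, take $e^{-h(t-T')}$ for $\mathcal P_h$ and $2^{-\lfloor(t-\tau)/T\rfloor}$ for $\mathcal H$. Put
$$\Phi=1+\sum_{t\ge1}\bar\varphi(t),\qquad \nu=\lfloor(n-\tau)/4\rfloor.$$

### A. Step one: frequently visited bins

Let $\bar Y_\nu$ be the mean of the first $\nu$ values, and define the jackknife estimate $V=2\eta(\bar Y_{2\nu})-\eta(\bar Y_\nu)$.

**Lemma 1** (Appendix A). *Uniformly in $p$,*
$$|EV-\eta(p)|\lesssim\min\Big\{\frac1\nu,\frac1{\nu^2p}\Big\},\qquad E(V-\eta(p))^2\lesssim\frac1\nu.$$

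Averaging $V$ over individuals gives error $O(1/n+1/\sqrt{Nn})$, which proves the upper bound for $N<n$. For the rest of this section $N\ge n$.

### B. Step two: rarely visited bins

Choose a block length $B$ and a threshold $\Delta$ with $B\Delta\ge\Phi$. Define
$$Z_t=\frac{Y_{t+1}+\dots+Y_{t+B}}{4B\Delta},\qquad \mu=EZ_t=\frac p{4\Delta},\qquad \kappa=\max\{1,p/\Delta\}.$$
A *form* $D$ is a finite linear combination of products of $Z_t$'s, where the blocks within each product are disjoint. Let $\|D\|$ be the sum of the absolute values of its coefficients. It has *span* at most $\Lambda$ if it involves only $Y_1,\dots,Y_\Lambda$.

Given the past up to any time, the expected sum of the next $B$ values of $Y$ is at most $Bp+\Phi-1$. A block sum $S$ satisfies $S^2=\sum_aY_a(1+2\sum_{b>a}Y_b)$, so its conditional second moment is at most $2(Bp+\Phi)^2$. Thus $E[Z_t^2\mid\text{past}]\le\kappa^2$. Conditioning block by block gives
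$$E[D^2\mid\text{past}]^{1/2}\le\|D\|\,\kappa^{\Lambda/B}.\tag{6}$$

**Lemma 2** (Appendix B). *Let $s$ be a power of two with $18s\le M$, and let $1\le j\le s$. There is a form $W_j$, the same for all sources in the class, with span at most $sB+Csn/M$ and $\|W_j\|\le11^je^{4s}$, such that*
$$|EW_j-\mu^j|\le11^je^{-s}\qquad\text{whenever }p\le\Delta.$$

Let $s$ be the largest power of two not exceeding $c\min\{M,\log N\}$, and set
$$m=s/8,\qquad B=\lfloor\nu/s\rfloor,\qquad \Delta=C_1/B.$$
The constant $C_1\ge\Phi$ is specified in step three and does not depend on $c$. Take $c$ small enough that Lemma 2 applies with span at most $2\nu$, and that
$$\Delta\le\tfrac12,\qquad 20s\le\log N,\qquad \bar\varphi(\nu)\le e^{-12s}.$$
The last condition is immediate for $\mathcal H$. For $\mathcal P_h$ it can be met because $h(\nu-T')\ge(\nu-T')/H_n\gtrsim M$. Note that $s\gtrsim\log n$, $\Delta\asymp s/n$ and $2\nu/B\le4s$.

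Let $\sum_{j\le m}a_jx^j$ be the best approximation to $\eta$ on $[0,1]$. It is uniformly bounded, so its coefficients in the shifted Chebyshev basis are bounded. The $i$th such basis polynomial has absolute coefficient sum at most $6^i$, and hence $\sum|a_j|\lesssim6^m$. Since $\eta(p)=\Delta\eta(p/\Delta)+p\log(1/\Delta)$, we define
$$U=\Delta\Big[a_0+\sum_{j=1}^ma_j4^jW_j+4\log(1/\Delta)\,Z_0\Big].$$
Using $(6\cdot4\cdot11)^m\le e^{3s/4}$, Lemma 2 and Eq. (6) give
$$|EU-\eta(p)|\lesssim\Delta/s^2\qquad(p\le\Delta),\tag{7}$$
$$E[(U-\eta(p))^2\mid\text{past}]^{1/2}\lesssim\Delta(\log n)\,e^{5s}\kappa^{4s}\qquad(\text{all }p).\tag{8}$$

### C. Step three: choosing between the two estimates

Let $S=Y_1+\dots+Y_\nu$. We first bound its lower tail for $p>0$.

By Eq. (4), a sum of $\ell$ consecutive $Y$'s has variance $O(\ell p)$. Cut time into blocks of length $2\lceil C/p\rceil$, with $C$ large. By Chebyshev's inequality, the second half of a block contains no event with probability at most $1/4$. Conditioning on earlier blocks raises this by at most $1/4$. Each complete block therefore contributes a factor of at most $3/4$ to $E2^{-S}$, and
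$$E2^{-S}\le\tfrac43e^{-c_0\nu p}$$
for some constant $c_0>0$.

Set $C_1=\max\{\Phi,20/c_0\}$ and $A=\{S\le c_0\nu\Delta/2\}$. Since $\nu\Delta\ge C_1s$, the inequalities of Markov and Chebyshev give
$$P(A)\le2e^{-10s\kappa}\quad(p>\Delta),\qquad P(A^c)\lesssim1/s\quad(p\le c_0\Delta/4).\tag{9}$$

Compute $U$ and $V$ from the later segment $Y_{2\nu+1},\dots,Y_{4\nu}$. The estimate for one individual is
$$\tilde\eta=\mathbf 1_AU+\mathbf 1_{A^c}V.$$

**Bias.** We have
$$E\tilde\eta-\eta(p)=E[\mathbf 1_A(U-\eta(p))]+P(A^c)\,(EV-\eta(p))+\mathrm{Cov}(\mathbf 1_{A^c},V).$$

- The first term is $O(\Delta/s^2+\Delta e^{-s}\log n)=O(1/(ns))$. For $p\le\Delta$ this follows from Eqs. (4), (7) and (8). For $p>\Delta$ it follows from Eqs. (8) and (9).
- The second term is $O(1/(ns))$. For $p>c_0\Delta/4$ this follows from Lemma 1. For smaller $p$ it follows from Lemma 1 and Eq. (9).
- The third term is $O(\bar\varphi(\nu))=O(n^{-3})$, because $V$ is bounded.

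**Variance.** Lemma 1 and Eqs. (8) and (9) give
$$E(\tilde\eta-\eta(p))^2\lesssim\frac1n+\Delta^2(\log n)^2e^{10s}\lesssim\frac1n+\frac{\sqrt N\log^4N}{n^2}.$$
The average over $N$ independent individuals thus has variance $O(1/(Nn)+1/(ns)^2)$ and bias $O(1/(ns))$. Since $s\asymp\min\{M,\log N\}$, summing the $k^2+k$ terms of Eq. (2) proves the upper bound in Theorem 1. ∎

## VI. Bias that no estimator can remove

We use the echoes of Sec. II. An echo record is obtained from $n'=n+\tau$ consecutive values of $\xi$ by a fixed random operation, so it suffices to compare laws of $\xi$.

Let $\mathcal B$ be the set of stationary binary processes with $\varphi_\xi(t)\le e^{-h(t)}$ for all $t\ge1$. Their echoes lie in $\mathcal P_h$, because $\varphi_X(t+\tau)\le\varphi_\xi(t)$. Echoes of i.i.d. processes also lie in $\mathcal H$, with hidden state $(\xi_{t-\tau},\dots,\xi_t,J_t)$.

### A. The sampling term

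The function $f$ in Eq. (1) is smooth and nonconstant on $(0,1)$. Choose $p_0$ with $f'(p_0)\ne0$, and compare the homogeneous populations with parameters $p_0$ and $p_0+c/\sqrt{Nn}$. Their data laws have relative entropy $O(c^2)$. Pinsker's inequality and the third fact of Sec. III C give $R\gtrsim1/\sqrt{Nn}$. We may now assume $N\ge n$.

### B. A representation lemma

For complex $z$, let $Q_z$ be the complex measure on binary words of length $n$ that gives weight $z^j(1-z)^{n-j}$ to a word with $j$ ones. For a complex measure $\mu$ on these words, define
$$\|\mu\|_*=\inf\Big\{\sum_a|c_a|:\ \mu=\sum_ac_aP_a\Big\}.$$
The sums are finite, and each $P_a$ is the law of $n$ consecutive values of a process in $\mathcal B$. This is a norm on the linear span of those laws.

**Lemma 3** (Appendix C). *If $0<p_*\le1/2$ and $|z|\le p_*$, then $\|Q_z\|_*\le\exp(3np_*+CM)$.*

We apply this to words of length $n'$, which only changes $C$.

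### C. Two populations that cannot be distinguished

For a large constant $K$ and a small constant $c_1$, put
$$m=\lceil K\min\{M,\log N\}\rceil,\qquad p_*=\min\Big\{c_1,\frac m{3n'}\Big\},\qquad\Delta=e^{-3}p_*.$$
By Eq. (3), $\Delta\asymp m/n$, and we may assume $e^{-m}\le n^{-3}$. Rescale the moment-matched measures of Sec. III C to measures $\pi_0,\pi_1$ on $[0,\Delta]$.

**Separation.** Integrate Eq. (1) against $\pi_0-\pi_1$. The first term contributes $\Delta\alpha_m/2$. The second contributes $O(\Delta^2\alpha_{m-1})$. The third contributes $O((4\Delta)^{m+1})$, by its Taylor series. For small $c_1$ and large $n$, therefore,
$$\int f\,d(\pi_0-\pi_1)\gtrsim\frac\Delta{m^2}\asymp\frac1{nm}.\tag{10}$$

**Closeness.** Let $d=\int Q_p\,d(\pi_0-\pi_1)(p)$. The $j$th moments of $\pi_0$ and $\pi_1$ agree for $j\le m$, and otherwise differ by at most $\Delta^j$. Cauchy's estimate for the Taylor coefficients of $Q_z$ gives, in any norm,
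$$\|d\|\le\sum_{j>m}e^{-3j}\sup_{|z|=p_*}\|Q_z\|\le e^{-3m}\sup_{|z|=p_*}\|Q_z\|.\tag{11}$$
Draw the individuals independently from $\pi_0$, or independently from $\pi_1$. There are three cases.

1. *$\log N\le M$.* Since $\|Q_z\|_1\le e^{2n'p_*}\le e^m$, Eq. (11) gives $\|d\|_1\le e^{-2m}$. The two data laws are within $Ne^{-2m}\le1/N$ in total variation.

2. *$\log N>M$ and $\mathcal C=\mathcal H$.* Here $m\ge n'$, so $d=0$.

3. *$\log N>M$ and $\mathcal C=\mathcal P_h$.* For large $K$, Lemma 3 and Eq. (11) give $\|d\|_*<e^{-m}$. Taking real parts, we have $d=\sum c_aP_a$ with real $c_a$ and $\sum|c_a|\le e^{-m}$. Since $d$ has total mass zero, $\sum c_a=0$. Hence
$$\int Q_p\,d\pi_0+\sum_ac_a^-P_a=\int Q_p\,d\pi_1+\sum_ac_a^+P_a,$$
where $c_a^\pm$ are the positive and negative parts. Normalizing gives two priors on $\mathcal B$ with identical record laws. The added individuals change Eq. (10) by $O(e^{-m})=O(n^{-3})$, which is negligible.

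In every case, the TDMI of one individual has prior variance $O(\Delta^2\log^2n+e^{-m})$. The standard deviation of $\bar I$, divided by the separation, is thus $O(m^2\log n/\sqrt N)$. This tends to zero as $n\to\infty$, because $N\ge n$ and $m\lesssim\log N$.

The third fact of Sec. III C now gives $R\gtrsim1/(nm)$. Cases 2 and 3 also prove the last assertion of Theorem 1. ∎

## VII. How to interpret and estimate $\delta I$

Write $D(\cdot\|\cdot)$ for relative entropy. Subtracting the two instances of Eq. (2) gives
$$\bar I-\hat I=\frac1N\sum_iD(p_i\|\hat p)-\frac2N\sum_iD(q_i\|\hat q).\tag{12}$$
This is McGill's interaction information [17] for the two measurements and the individual's label. Diversity of pair laws and diversity of marginals enter with opposite signs, so they can cancel.

**Theorem 2.**

*(a) For every $L$ there is a population of two stationary binary sources, with finite range of dependence and different marginals, such that $\delta I(\tau)=0$ for $\tau=1,\dots,L$. Thus Conjecture 1 of Ref. [1] is false.*

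*(b) If all marginals agree, then $\delta I\ge\frac1{2N}\sum_i\|p_i-\hat p\|_1^2$, and the conjecture holds at each delay.*

*(c) Suppose $p_i\to q_i\otimes q_i$ as $\tau\to\infty$ for each $i$, as for any mixing source. Then $\delta I(\tau)=0$ for all $\tau\ge1$ if and only if the individuals have the same pair law at every delay.*

*Proof.* Part (b) follows from Eq. (12) and Pinsker's inequality.

For (a), let the first source be i.i.d. Bernoulli($a$). Let the second be $\xi_{t-J_t}$, where $\xi$ consists of independent fair bits and the $J_t$ are independent and uniform on $\{3L\ell,\,3L\ell+\ell:1\le\ell\le L\}$.

Each $\tau\le L$ is the difference of exactly one pair of these offsets. At every such delay, the second source therefore gives probability $(1+\rho)/4$ to each equal pair and $(1-\rho)/4$ to each unequal pair, with $\rho=1/(4L^2)$. So $\bar I-\hat I$ is the same continuous function of $a$ for all $\tau\le L$.

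At $a=1/2$ this function is positive, by Eq. (12). At $a=0$ the pooled pair has covariance $(1+2\rho)/16$, so Pinsker's inequality gives $\hat I\ge(1+2\rho)^2/32$. Bounding relative entropy by $\chi^2$ gives $\bar I\le\rho^2/2\le1/32$. The function is therefore negative at $a=0$ and vanishes at some $a\in(0,1/2)$.

For (c), let $\tau\to\infty$. Then $\bar I\to0$, and $\hat I$ tends to the mutual information of $N^{-1}\sum q_i\otimes q_i$. If $\delta I\equiv0$, this law equals $\hat q\otimes\hat q$. Its diagonal then gives $\sum_i(q_i(x)-\hat q(x))^2=0$ for every $x$. The marginals agree, and (b) applies at each delay. The converse is immediate. ∎

**Corollary.** *The quantity $\delta I$ can be estimated with error of the order in Eq. (5). For $N\ge Cn\log^2n$, this order is optimal for the signed difference $\bar I-\hat I$.*

*Proof.* A pooled bin frequency with mean $p$ has variance $O(p/(Nn))$. By the first inequality in Eq. (A2), the pooled histogram estimate of $\hat I$ has mean absolute error $O(1/\sqrt{Nn})$. Both statements now follow from Theorem 1 and the triangle inequality. ∎

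## VIII. Quantitative examples

The table evaluates Theorem 1 up to constants. The last column is the record length that is necessary and sufficient for error $\varepsilon$ when the population may be arbitrarily large. Averaged histogram estimates need length of order $1/\varepsilon$.

| Sources | Error floor $1/(nM)$ | Record length |
|---|---|---|
| Polynomial mixing, $h=a\log(2t)$, $a>3$ | $1/(n\log n)$ | $1/(\varepsilon\log(1/\varepsilon))$ |
| Stretched exponential, $h=t^b$, $0<b<1$ | $n^{-1-b}$ | $\varepsilon^{-1/(1+b)}$ |
| Exponential, $h=t$ | $(\log n)/n^2$ | $\sqrt{\log(1/\varepsilon)/\varepsilon}$ |
| $h=t\log(et)$ | $(\log\log n)/n^2$ | $\sqrt{\log\log(1/\varepsilon)/\varepsilon}$ |
| $h=t^b$ with $b>1$, or hidden Markov | $1/n^2$ | $\varepsilon^{-1/2}$ |

Sources in $\mathcal H$ mix exponentially, yet their floor is smaller by a factor $\log n$ than that of general exponentially mixing sources. Knowing that such a hidden chain exists thus helps even when its state space is unrestricted.

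## IX. Summary

**What a large population provides.** The $1/n$ bias of the average TDMI can be reduced by a factor of order $\min\{\log N,M\}$, and the total error cannot be reduced further. The average TDMI can be estimated at the rate $1/\sqrt{Nn}$ of the aggregate TDMI exactly when $N\lesssim n\log^2n$. If $N$ is polynomial in $n$, the gain is at most logarithmic. Reaching the floor requires $\log N\gtrsim M$.

**What $\delta I$ detects.** A nonzero value implies heterogeneity. A zero value at finitely many delays does not imply homogeneity, so the marginals must be compared as well.

**Remaining problems.** Theorem 1 assumes fixed common bins, a fixed delay, regular sampling, equal record lengths and a known bound on the mixing rate. Its constants are not optimized, and we have not tested the estimator numerically. Growing numbers of bins and irregular sampling remain open.

## Appendix A: Detailed jackknife calculation (Lemma 1)

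The case $p=0$ is trivial. Let $u=\bar Y_\nu-p$, and let $\gamma(t)$ be the autocovariance of $Y$. Equation (4) gives $|\gamma(t)|\le2p\bar\varphi(|t|)$.

Consider a product of three or four centered $Y$'s, and split it at its largest time gap $g$. By Eq. (4), its mean differs from the product of the two means by $O(p\bar\varphi(g))$. That product vanishes unless the split is into two pairs, in which case it is a product of two autocovariances. There are $O(\nu(g+1)^2)$ tuples with largest gap $g$. Since $\sum g^2\bar\varphi(g)<\infty$,
$$Eu^2=\frac{\sigma^2}\nu+O\Big(\frac p{\nu^2}\Big),\qquad|Eu^3|\lesssim\frac p{\nu^2},\qquad Eu^4\lesssim\frac{p^2}{\nu^2}+\frac p{\nu^3},\tag{A1}$$
where $\sigma^2=\sum_{t\in\mathbb Z}\gamma(t)\lesssim p$.

Since $p+\theta u\ge(1-\theta)p$ for $0\le\theta\le1$, Taylor's formula with integral remainder gives
$$|\eta(p+u)-\eta(p)-\eta'(p)u|\le\frac{u^2}p,$$
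$$\Big|\eta(p+u)-\eta(p)-\eta'(p)u+\frac{u^2}{2p}-\frac{u^3}{6p^2}\Big|\le\frac{u^4}{3p^3}.\tag{A2}$$
The first inequality bounds the bias by $O(1/\nu)$. For $p\ge1/\nu$, the second gives
$$E\eta(\bar Y_\nu)=\eta(p)-\frac{\sigma^2}{2p\nu}+O\Big(\frac1{\nu^2p}\Big),$$
and the middle term cancels in $V$.

For $p\ge\nu^{-2}$, the mean squared error of $\eta(\bar Y_\nu)$ is at most $2\eta'(p)^2Eu^2+2Eu^4/p^2\lesssim1/\nu$. For $p<\nu^{-2}$, use $E\eta(\bar Y_\nu)^2\le P(\bar Y_\nu>0)\le1/\nu$ and $\eta(p)^2\lesssim p$. The same bounds hold with $2\nu$ in place of $\nu$. ∎

## Appendix B: Estimating powers from a dependent record (Lemma 2)

Throughout this appendix, expectations refer to sources in the class with $p\le\Delta$.

### 1. Mixing sources

Write $s=2^L$. Define gaps and spans by
$$g_r=T'+\min\{t:h(t)\ge18\cdot2^r\},\qquad\Lambda_0=B,\qquad\Lambda_r=2\Lambda_{r-1}+g_r.$$
Then $2\bar\varphi(g_r)^{1/2}\le e^{-8\cdot2^r}$.

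We have $g_r=T'+1+\#\{t:h(t)<18\cdot2^r\}$. For $r\le L$ only times $t<n$ are counted, because $18s\le M\le h(n)$. Exchanging the order of summation gives
$$\Lambda_L=s\Big(B+\sum_{r=1}^L2^{-r}g_r\Big)\le s(B+T'+1+36H_n)\le sB+Csn/M.$$

Let $\mathcal E_r$ be the set of forms $D$ with span at most $\Lambda_r$, with $\|D\|\le\frac12e^{4\cdot2^r}$, and with $|ED|\le1$ for every source. These sets increase with $r$, and $Z_0\in\mathcal E_0$.

**A product rule.** Take $D,D'\in\mathcal E_\ell$. For $r>\ell$, let $F_r$ be the product of $D$ and the shift of $D'$ by $\Lambda_\ell+g_r$. It has span at most $\Lambda_r$, and $\|F_r\|\le\frac14e^{4\cdot2^{\ell+1}}$. By Eqs. (4) and (6),
$$|EF_r-ED\,ED'|\le\tfrac14e^{-4\cdot2^r}.$$
It follows that $G_{\ell+1}=F_{\ell+1}/2$ lies in $\mathcal E_{\ell+1}$. For $r\ge\ell+2$, the form $G_r=e^{2\cdot2^r}(F_r-F_{r-1})$ satisfies $|EG_r|\le1/2$ and $\|G_r\|\le\frac12e^{4\cdot2^r}$, so it lies in $\mathcal E_r$. Telescoping yields
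$$ED\,ED'=2\,EG_{\ell+1}+\sum_{r\ge\ell+2}e^{-2\cdot2^r}EG_r.\tag{B1}$$

**Repeated merging.** Consider sums $\sum_ac_a\prod_iED_{a,i}$ in which each factor carries a label $r(a,i)$ with $D_{a,i}\in\mathcal E_{r(a,i)}$. Define the weight of such a sum as
$$\sum_a|c_a|\prod_iw_{r(a,i)},\qquad w_r=4e^{2^r}.$$
Applying Eq. (B1) does not increase the weight, since
$$2w_{\ell+1}+\sum_{r\ge\ell+2}e^{-2\cdot2^r}w_r\le8e^{2^{\ell+1}}+1\le w_\ell^2.$$

Start from $\mu^j=(EZ_0)^j$, which has weight $(4e)^j$. For $\ell=0,\dots,L-1$ in turn, pair off the factors with label $\ell$ in each term and apply Eq. (B1). If one factor is left over, relabel it $\ell+1$, which multiplies the weight of that term by $e^{2^\ell}$. At the end every label is at least $L$, and the weight is at most $(4e)^je^s$.

Keep the terms that consist of a single factor with label $L$. Their absolute coefficients sum to at most $(4e)^j$. Together they equal $EW_j$ for a form $W_j$ with span at most $\Lambda_L$ and $\|W_j\|\le(4e)^je^{4s}$.

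Every other term has $\prod_iw_{r(a,i)}\ge e^{2s}$, and its factors are bounded by one. These terms therefore contribute at most $(4e)^je^{-s}$. No step depends on the source, and $4e<11$.

### 2. Hidden Markov sources

Here $Y_t$ is a function of the Markov chain $\Xi_t$ formed by $\tau+1$ consecutive hidden states. Its $t$-step laws are within $\bar\varphi(t)$ of the stationary law. Let $P$ be its transition operator and $\Pi$ the stationary expectation, both acting on bounded functions.

The operator $(\mathcal Rv)(x)=E[Z_0\,v(\Xi_B)\mid\Xi_0=x]$ has norm at most $(Bp+\Phi)/(4B\Delta)\le1$. Choose a constant $g$ with $\|P^{gi}-\Pi\|\le e^{-2i}$ for all $i\ge1$. Put $K_0=\mathrm{Id}$ and $K_i=P^{gi}-P^{g(i-1)}$. Then $\sum_iK_i=\Pi$. Also $\|K_i\|\le2e^{-2(i-1)}$ for $i\ge1$, so $\sum_ie^i\|K_i\|\le11$. Hence
$$\mu^j=\sum_{i_1,\dots,i_{j-1}\ge0}\Pi\mathcal RK_{i_1}\mathcal R\cdots K_{i_{j-1}}\mathcal R\mathbf 1.$$

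The terms with $i_1+\dots+i_{j-1}>s$ contribute at most $11^je^{-s}$. There are at most $2^{s+j}$ other terms. Expanding the $K_i$ writes each as the expectation of a form with norm at most $2^j$ and span at most $jB+gs$. Let $W_j$ be the sum of these forms. ∎

## Appendix C: Representing $Q_z$ by mixing processes (Lemma 3)

In this appendix $I$ and $J$ denote sets of times, and densities are taken with respect to $Q_{p_*}$. Put
$$\chi_t=\frac{\xi_t-p_*}{p_*(1-p_*)},\qquad\chi_S=\prod_{t\in S}\chi_t.$$
The *$g$-clusters* of a finite set $S\subset\mathbb Z$ are the pieces obtained by cutting it wherever consecutive elements differ by more than $g$. The *hull* of a set is the smallest interval containing it.

### 1. A supply of mixing processes

Let $u$ be a translation-invariant function on sets $\Gamma$ that form a single $g$-cluster. For an interval $I$ and a finite set $J$, define
$$a_I=\sum_{\Gamma\text{ with hull }I}u(\Gamma)\chi_\Gamma,\qquad F_J=\sum_{S\subset J}\chi_S\prod_{g\text{-clusters }\Gamma\text{ of }S}u(\Gamma).$$

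**Lemma 4.** *Let $\epsilon=c\,g^{-2}e^{-h(g)}$, with $c$ a small absolute constant. If $u$ is real and $\|a_I\|_\infty\le\epsilon e^{-2|I|/g}$ for all $I$, then the $F_J$ are the densities of a process in $\mathcal B$.*

*Proof.* For an interval $J$, $F_J$ is the sum of $\prod a_I$ over families of subintervals at mutual distance greater than $g$. With $F_\emptyset=1$, this gives
$$F_{[x,y]}=F_{[x,y-1]}+\sum_{v=x}^ya_{[v,y]}F_{[x,v-g-1]}.$$
Put $\delta=3g\epsilon\le1/(2g)$. We claim that $F_{[x,y]}>0$ and $|F_{[x,y]}/F_{[x,y-1]}-1|\le\delta$.

Assume this for shorter intervals. Removing their last site multiplies $F$ by at most $(1-\delta)^{-1}\le e^{1/g}$. The sum above, divided by $F_{[x,y-1]}$, is then at most
$$\sum_{\ell\ge1}\epsilon e^{-2\ell/g}e^{(\ell+g)/g}\le eg\epsilon\le\delta$$
in absolute value, which proves the claim. The same argument applies at the left endpoint.

Integrating out a site $t$ removes exactly the terms containing $\chi_t$. The $F_J$ are therefore consistent probability densities and define a stationary process. They factor across gaps greater than $g$, so $\varphi(t)=0$ for $t>g$.

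Now take $x\le0$ and $y>g$. At most one interval of a family meets $[1,g]$, so
$$F_{[x,y]}=F_{[x,0]}F_{[g+1,y]}+\sum_{\substack{[v,w]\subset[x,y]\\ [v,w]\cap[1,g]\ne\emptyset}}a_{[v,w]}F_{[x,v-g-1]}F_{[w+g+1,y]}.$$
Divide by $F_{[x,0]}F_{[1,y]}$. The first term becomes $1+O(g\delta)$. At most $\ell+g$ intervals of length $\ell$ meet $[1,g]$, and each removes at most $\ell+2g$ sites. The sum is thus bounded by
$$\sum_{\ell\ge1}(\ell+g)\,\epsilon e^{-2\ell/g}e^{(\ell+2g)/g}=O(g^2\epsilon).$$
These bounds are uniform in $x$ and $y$. For small $c$ they give $\varphi(1)\le e^{-h(g)}$, and hence $\varphi(t)\le e^{-h(t)}$ for $t\le g$. ∎

### 2. Grouping the terms of $Q_z$

Put $\beta=z-p_*$. The density of $Q_z$ is
$$\prod_{t=1}^n(1+\beta\chi_t)=\sum_{S\subset[1,n]}\beta^{|S|}\chi_S,$$
and $|\beta\chi_t|\le2$, $|1+\beta\chi_t|\le e^{3p_*}$.

Let $g_0$ be the least integer with $H_{g_0}\ge H_n/2$, and put $\lambda=\log(2g_0)/g_0$. By minimality and Eq. (3),
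$$\sum_{g=g_0}^n\frac1{h(g)}\ge\frac{H_n}2,\qquad\lambda n\lesssim M.\tag{C1}$$

The *skeleton* of $S$ is the family of hulls of its $g_0$-clusters. A *long gap* of $S$ is a pair of consecutive elements more than $g_0$ apart. An interval of length $\ell$ contains at most
$$(g_0+1)^{2\lceil\ell/g_0\rceil}\le e^{2\lambda(\ell+g_0)}\tag{C2}$$
skeletons, because any $g_0$ consecutive sites hold at most one left and one right endpoint. The same bound holds for families of long gaps.

For a skeleton $\sigma$, let $b_\sigma$ be the sum of $\beta^{|S|}\chi_S$ over the sets with that skeleton. Then $b_\sigma=\prod_{I\in\sigma}b_I$, where $b_I$ sums over sets with hull $I$ and no long gap.

Evaluate $b_I$ by inclusion–exclusion over families of long gaps. For a prescribed family, the sum factors over sites. At most $2(|I|+g_0)/g_0$ endpoints contribute $\beta\chi_t$, sites inside the gaps contribute $1$, and all other sites contribute $1+\beta\chi_t$. With Eq. (C2), this gives $\|b_I\|_\infty\le\exp(3p_*|I|+4\lambda(|I|+g_0))$.

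Write $|\sigma|$ for the length of the hull of $\sigma$. Since $\sum_{I\in\sigma}(|I|+g_0)\le|\sigma|+g_0$,
$$\|b_\sigma\|_\infty\le\exp\big(3p_*|\sigma|+4\lambda(|\sigma|+g_0)\big).\tag{C3}$$

### 3. Choosing a scale for each skeleton

Let $\sigma$ be a nonempty skeleton in $[1,n]$. For $g\ge g_0$, cut it wherever neighboring intervals are more than $g$ apart, and let $r_g$ be the number of pieces. These distances sum to at most $n$, so $\sum_{g=g_0}^nr_g\le2n$. By Eq. (C1), some $g\in[g_0,n]$ satisfies
$$r_g\,h(g)\le4M,\tag{C4}$$
since otherwise the sum would exceed $4M\cdot H_n/2=2n$. Call the least such $g$ the *scale* of $\sigma$.

Put two skeletons in the same class if they have the same scale $g$ and, when cut at $g$, the same multiset of shapes (pieces up to translation). That multiset determines $r_{g'}$ for all $g_0\le g'\le g$. Hence every skeleton in $[1,n]$ that yields this multiset when cut at $g$ has scale $g$ and belongs to the class.

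### 4. The cost of one class

Fix a class with scale $g$ and shapes $\omega_1,\dots,\omega_r$, and take $\epsilon$ from Lemma 4. For each possible shape $\omega$ with $|\omega|\le n$, introduce a complex variable $\zeta_\omega$ of modulus one, and set
$$\epsilon_\omega=\tfrac\epsilon2\exp\big(-3p_*|\omega|-9\lambda(|\omega|+g_0)\big).$$
Define $u(\Gamma)=\zeta_\omega\epsilon_\omega\beta^{|\Gamma|}$ when the skeleton of $\Gamma$ has shape $\omega$, and $u(\Gamma)=0$ when its hull is longer than $n$. Equations (C2) and (C3) give
$$\|a_I\|_\infty\le\tfrac\epsilon2e^{-3\lambda|I|}\le\tfrac\epsilon2e^{-2|I|/g}.$$

For real $x\in[-1,1]$, the function $\mathrm{Re}\,u+x\,\mathrm{Im}\,u$ therefore satisfies Lemma 4, and the corresponding measure on $[1,n]$ has $\|\cdot\|_*\le1$. This measure is a polynomial in $x$ of degree at most $2n/g_0$.

By Bernstein's growth inequality [19], a polynomial of degree $D$ bounded by one on $[-1,1]$ is at most $(1+\sqrt2)^D$ in modulus at $x=\mathrm i$. Applying this to every linear functional of norm one shows that, for the complex function $u$ itself,
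$$\|F_{[1,n]}\,Q_{p_*}\|_*\le3^{2n/g_0}\le e^{4\lambda n}.$$

The coefficient of $\zeta_{\omega_1}\cdots\zeta_{\omega_r}$ in $F_{[1,n]}$ is $\prod_i\epsilon_{\omega_i}$ times the sum of $b_\sigma$ over the class. Extracting it by averaging over the unit circles does not increase the norm. Since $\sum_i(|\omega_i|+g_0)\le2n$,
$$\Big\|\sum_{\sigma\text{ in the class}}b_\sigma\,Q_{p_*}\Big\|_*\le(2/\epsilon)^r\exp(3np_*+22\lambda n).$$
By Eqs. (3) and (C4), $r\log(2/\epsilon)\lesssim r\,h(g)\le4M$.

By Eq. (C2) there are at most $e^{4\lambda n}$ classes. The empty skeleton contributes $Q_{p_*}$, which has norm at most one. Summing and using Eq. (C1) gives $\|Q_z\|_*\le\exp(3np_*+CM)$. ∎

## References

[1] D. J. Albers and G. Hripcsak, *Using time-delayed mutual information to discover and interpret temporal correlation structure in complex populations*, arXiv:1110.4102.

[2] D. J. Albers and G. Hripcsak, *Estimation of time-delayed mutual information and bias for irregularly and sparsely sampled time-series*, arXiv:1110.1615.

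[3] L. Paninski, Neural Comput. **15**, 1191 (2003).

[4] J. Jiao, K. Venkat, Y. Han and T. Weissman, *Minimax estimation of functionals of discrete distributions*, arXiv:1406.6956.

[5] Y. Wu and P. Yang, *Minimax rates of entropy estimation on large alphabets via best polynomial approximation*, arXiv:1407.0381.

[6] O. Lepski, A. Nemirovski and V. Spokoiny, Probab. Theory Relat. Fields **113**, 221 (1999).

[7] Y. Han, J. Jiao, C.-Z. Lee, T. Weissman, Y. Wu and T. Yu, *Entropy rate estimation for Markov chains with large state space*, arXiv:1802.07889.

[8] K. Tian, W. Kong and G. Valiant, *Learning populations of parameters*, NeurIPS (2017).

[9] R. K. Vinayak, W. Kong, G. Valiant and S. Kakade, *Maximum likelihood estimation for learning populations of parameters*, ICML (2019).

[10] J. Lee and E. H. Kennedy, *Minimax rates for learning smooth populations of parameters*, arXiv:2610.04135.

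[11] D. G. Hernández, *When is simple target encoding optimal? Moment exactness for sparse categorical features, and the limits of estimating their information*, arXiv:2611.37578.

[12] G. Dhaene and K. Jochmans, Rev. Econ. Stud. **82**, 991 (2015).

[13] R. Okui and T. Yanagi, *Panel data analysis with heterogeneous dynamics*, arXiv:1803.09452.

[14] S. A. Smolyak, Dokl. Akad. Nauk SSSR **148**, 1042 (1963).

[15] F. Merlevède, M. Peligrad and E. Rio, *Bernstein inequality and moderate deviations under strong mixing conditions*, in High Dimensional Probability V (2009).

[16] J. B. Shearer, Combinatorica **5**, 241 (1985); A. D. Scott and A. D. Sokal, J. Stat. Phys. **118**, 1151 (2005).

[17] W. J. McGill, Psychometrika **19**, 97 (1954).

[18] I. A. Ibragimov, Theory Probab. Appl. **7**, 349 (1962); P. Doukhan, *Mixing: Properties and Examples* (Springer, 1994).

[19] A. F. Timan, *Theory of Approximation of Functions of a Real Variable* (Pergamon, 1963).

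[20] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Chap. 2.
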